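\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\DD{{\mathbb D}}
\def\g{{\gamma}}
\def\G{{\Gamma}}
\def\cL{{\mathcal L}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cY{{\mathcal Y}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\area}{Area}

\begin{document}
\title[Selberg zeta functions on degenerating surfaces]{Complete asymptotics of the Selberg zeta function on degenerating hyperbolic surfaces, for every spin structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

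\begin{abstract}
We determine to all orders the behaviour of the Selberg zeta function of the spin Dirac operator on a closed hyperbolic surface when disjoint simple geodesics are pinched. The spin structure is arbitrary, the lengths $l_j$ tend to $0$ independently, and $s$ is any complex number. After division by an explicit exponential, the zeta function is a Laurent polynomial in the powers $l_j^{2s-1}$ attached to the pinched geodesics of trivial holonomy. Its coefficients are entire in $s$ and extend to smooth even functions of the $l_j$. In particular no logarithms occur, and the rescaled function is itself smooth when all the holonomies are non-trivial. We also treat unitary twists and the scalar Laplacian, for which we find the asymptotics on the critical line. The proofs rest on a transfer operator adapted to Fenchel--Nielsen coordinates.
\end{abstract}

\maketitle

\section{Introduction}
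We study the Selberg zeta function $Z_\varepsilon$ of the spin Dirac operator on a closed hyperbolic surface $M$ as the lengths $l_1,\dots,l_\kappa$ of disjoint simple geodesics $\eta_1,\dots,\eta_\kappa$ tend to $0$. Here $\varepsilon=\pm1$ is the spin holonomy along closed geodesics. If $\varepsilon(\eta_j)=-1$ for all $j$, the limit surface $M_0$ has discrete Dirac spectrum by a theorem of B\"ar \cite{Bar}. Under this hypothesis Stan \cite[Theorem 5]{Stan} proved that
\begin{align}\label{stan}
Z_\varepsilon(s,M)\exp\Big(-\sum_{j=1}^\kappa\frac{\pi^2}{6l_j}\Big)\longrightarrow 2^{\kappa(1-2s)}Z_\varepsilon(s,M_0)
\end{align}
locally uniformly on $\CC$. The strongest refinement that we know is due to Anghel, Moroianu and Stan \cite[Theorem 3]{AMS}, who use the cusp-surgery calculus of Anghel \cite{Anghel}. Under the same hypothesis, along a smooth path with parameter $t$, they show that an expression in the first two $s$-derivatives of $\log Z_\varepsilon$ belongs to $C^\infty+t^4\log t\,C^\infty$ once its poles are removed. They leave open any improvement of \eqref{stan} for $Z_\varepsilon$ itself.

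For the scalar Laplacian, Hejhal \cite{HejhalMem}, Wolpert \cite{Wolpert} and Schulze \cite{Schulze} proved convergence of the zeta function divided by the factors of the pinched geodesics, finally in the whole half-plane $\Re(s)>1/2$; see also \cite{AJS}. Schulze has a corrected version for $\Re(s)<1/2$, and leaves its behaviour on the critical line open.

Our main result is an exact description of the zeta function near the boundary of Teichm\"uller space. It needs no hypothesis on the spin structure, it holds on all of $\CC$, and it gives the asymptotic expansion to every order, jointly in all the lengths. We now fix notation and state the results.

\subsection{Degenerating surfaces}
Let $M=\G\backslash\HH$ be closed and oriented. Extend $\eta_1,\dots,\eta_\kappa$ to a pants decomposition $\eta_1,\dots,\eta_N$. Let $l_j>0$ and $\theta_j\in\RR$ be the Fenchel--Nielsen coordinates, normalized so that a Dehn twist changes $\theta_j$ by $1$. We fix a compact box $K\subset(0,\infty)^{N-\kappa}$ and work in the region
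\[
0<l_1,\dots,l_\kappa\le l_0,\qquad (l_{\kappa+1},\dots,l_N)\in K,\qquad \theta\in\RR^N,
\]
where $l_0>0$ is small in terms of $K$. By \emph{the boundary} we mean $l_1=\dots=l_\kappa=0$. Setting these lengths equal to $0$ and keeping the other coordinates gives a possibly disconnected surface $M_0$ with $2\kappa$ cusps.

\begin{definition}
A function $f(s,l,\theta)$ is \emph{regular} on an open set $O\subset\CC$ if:
\begin{itemize}
\item it is holomorphic in $s\in O$;
\item it extends to a $C^\infty$ function for $l_1,\dots,l_\kappa\in[-l_0,l_0]$, even in each of these variables;
\item each of its derivatives is bounded when $s$ stays in a compact subset of $O$.
\end{itemize}
\end{definition}
A regular function thus has a complete Taylor expansion in $l_1^2,\dots,l_\kappa^2$.

\subsection{Determinant formula for the zeta function}
Let $\tilde\G\subset\mathrm{SL}_2(\RR)$ be the preimage of $\G$. Let $\chi:\tilde\G\to U(V)$ be a finite-dimensional unitary representation with $\chi(-I)=(-1)^k$, $k\in\{0,1\}$. For $\g\in\G$ put $\chi(\g):=\chi(\tilde\g)$, where $\tilde\g$ is the lift of positive trace. For $\Re(s)>1$ set
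\[
Z_\chi(s,M):=\prod_{[\mu]}\prod_{m=0}^\infty\det\big(1-\chi(\mu)e^{-(s+m)l(\mu)}\big),
\]
the first product being over primitive hyperbolic conjugacy classes. Each spin structure gives a character $\chi$ with $k=1$ and $Z_\chi=Z_\varepsilon$. The trivial character gives the classical function $Z$. We write $Z_{\eta_j}(s)$ for the product of the factors of $\eta_j$ and $\eta_j^{-1}$.

Our tool is the identity
\[
Z_\chi(s,M)=\det(1-\cL)\prod_{j=1}^N Z_{\eta_j}(s),\qquad \Re(s)>0,
\]
proved in Theorem \ref{thmDet}. The transfer operator $\cL$ acts on a fixed Hilbert space and is explicit in Fenchel--Nielsen coordinates.

Formulae of this kind go back to Ruelle \cite{Ruelle}, Fried \cite{Fried}, Mayer \cite{Mayer} and Pollicott \cite{Pollicott}. Our operator is modelled on Mayer's operator for the Gauss map and on the cutting sequences of Series \cite{Series}, with Thurston's spiralling triangles \cite{Thurston,Bonahon} in place of the Farey tessellation. Summing over all windings in one step is the cuspidal acceleration developed by Pohl and Wabnitz \cite{PW}; we apply it around closed geodesics and include the orbits that cross them. Limits of transfer operators along Hecke triangle groups were considered by Pohl \cite{Pohl}.

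\subsection{Smoothness for non-trivial spin structures}
Let $B_2(x)=x^2-x+\frac16$.
\begin{theorem}\label{thmNS}
Suppose that $\varepsilon(\eta_j)=-1$ for $1\le j\le\kappa$. Then
\[
Z_\varepsilon(s,M)=A(s,l,\theta)\exp\sum_{j=1}^\kappa\Big(\frac{\pi^2}{6l_j}+\frac{B_2(s)}2\,l_j\Big),
\]
where $A$ is regular on $\CC$ and equals $2^{\kappa(1-2s)}Z_\varepsilon(s,M_0)$ at the boundary. For $j\le\kappa$ and $s$ in a compact set, $\partial_{\theta_j}A=O(l_j^{-C}e^{-\pi^2/l_j})$ for some $C$.
\end{theorem}
The left-hand side of \eqref{stan} is therefore $C^\infty$ up to the boundary, so the logarithmic terms allowed in \cite{AMS} do not occur. Its expansion begins with
\[
2^{\kappa(1-2s)}Z_\varepsilon(s,M_0)\Big(1+\frac{B_2(s)}2\sum_{j=1}^\kappa l_j\Big)+O\Big(\sum_{j=1}^\kappa l_j^2\Big),
\]
so the rate of convergence in \eqref{stan} is exactly linear.

\subsection{The scalar zeta function on the critical line}
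Let $\Phi(s)$ be the scattering matrix of the Laplacian on $M_0$, with the two cusps coming from each $\eta_j$ listed consecutively. Define
\[
T(s,l):=\frac{\Gamma(s)^2}{\Gamma(s-\frac12)\Gamma(s+\frac12)}\bigoplus_{j=1}^\kappa\Big(\frac{l_j}2\Big)^{2s-1}\begin{bmatrix}\sec\pi s&1\\1&\sec\pi s\end{bmatrix}.
\]
Like $\Phi$, this matrix is unitary for $\Re(s)=1/2$.
\begin{theorem}\label{thmScalar}
Uniformly on compact subsets of $\{\Re(s)\ge\frac12\}\setminus(\frac12+\ZZ)$,
\[
\frac{Z(s,M)}{\prod_{j=1}^\kappa Z_{\eta_j}(s)}=Z(s,M_0)\det\big(1-T(s,l)\Phi(s)\big)+O\Big(\sum_{j=1}^\kappa l_j^2\Big).
\]
\end{theorem}

\subsection{The expansion of the Selberg zeta function}
For $j\le\kappa$ write the eigenvalues of $\chi(\eta_j)$ as $e^{2\pi i\alpha}$, where $\alpha$ runs over a multiset $\mathcal A_j\subset[0,1)$. Let $d_j$ be the multiplicity of $\alpha=0$, and let $d:=\sum_j d_j$. Put
\begin{align}\label{Zhat}
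\hat Z(s):=Z_\chi(s,M)\exp\sum_{j=1}^\kappa\sum_{\alpha\in\mathcal A_j}\Big(\frac{2\pi^2B_2(\alpha)}{l_j}-\frac{B_2(s)}2\,l_j\Big).
\end{align}
The following is the main result.
\begin{theorem}\label{thmMain}
For every $\chi$ there is an identity on the whole complex plane
\[
\hat Z(s)=\sum_{\sigma\in\ZZ^\kappa,\ |\sigma_j|\le d_j}A_\sigma(s,l,\theta)\prod_{j=1}^\kappa l_j^{\sigma_j(2s-1)}.
\]
If $k=1$, in particular for every spin structure, the $A_\sigma$ are regular on $\CC$. If $k=0$, the functions $(\cos\pi s)^{2d}A_\sigma$ are regular on $\CC$. At the boundary,
\[
A_{(-d_1,\dots,-d_\kappa)}(s)=Z_\chi(s,M_0)\Big(\frac{2\pi}{\Gamma(s)^2}\Big)^{d}\prod_{j=1}^\kappa\prod_{0\ne\alpha\in\mathcal A_j}(2\sin\pi\alpha)^{1-2s},
\]
and $A_\sigma(s)=\varphi(s)A_{-\sigma}(1-s)$, with $\varphi$ as in \eqref{FE}.
\end{theorem}
For a spin structure, a geodesic with $\varepsilon(\eta_j)=-1$ contributes $e^{\pi^2/6l_j}$ to $Z_\varepsilon$. A geodesic with $\varepsilon(\eta_j)=1$ contributes $e^{-\pi^2/3l_j}$ and the three powers $l_j^{1-2s}$, $1$, $l_j^{2s-1}$. The two extreme coefficients are non-zero, so the range of each $\sigma_j$ cannot be shortened. The boundary values of all the coefficients can be read from Theorem \ref{thmPoly} and Lemma \ref{lemFactor}. We make no claim about convergence of the Taylor series, or about uniformity as $|s|\to\infty$.

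\section{The Selberg zeta function}
\subsection{Spin structures and the functional equation}
Teichm\"uller space is simply connected, so we may regard $\tilde\G$ and $\chi$ as fixed while the embedding $\tilde\G\to\mathrm{SL}_2(\RR)$ varies continuously. A spin structure is a character $\chi:\tilde\G\to\{\pm1\}$ with $\chi(-I)=-1$, and then $\chi(\g)=\varepsilon(\g)$ \cite[Section 2]{Stan}.

We need one consequence of the trace formula \cite{Hejhal,Fischer}. The function $Z_\chi(s,M)$ is entire and
\begin{align}\label{FE}
Z_\chi(s,M)=\varphi(s)Z_\chi(1-s,M),
\end{align}
where
\[
\varphi(s):=\exp\Big(\dim V\cdot\area(M)\int_0^{s-1/2}x\tan\big(\pi x+\tfrac{\pi k}2\big)dx\Big).
\]
The meromorphic function $\varphi$ does not depend on the metric and has no poles in $\Re(s)<1$.

\subsection{The factor of a short geodesic}
The next lemma is a classical Mellin transform computation. Its leading terms for $\alpha=0$ and $\alpha=1/2$ appear in \cite{Schulze} and \cite{Stan}.
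\begin{lemma}\label{lemFactor}
Let $\alpha\in[0,1)$ and $\Re(s)>0$. Then
\[
\prod_{m=0}^\infty\prod_\pm\big(1-e^{\pm2\pi i\alpha}e^{-(s+m)l}\big)=R_\alpha(s,l)\,e^{-2\pi^2B_2(\alpha)/l+B_2(s)l/2}\cdot
\begin{cases}(2\sin\pi\alpha)^{1-2s},&\alpha\ne0,\\ 2\pi\,\Gamma(s)^{-2}\,l^{1-2s},&\alpha=0,\end{cases}
\]
where $R_\alpha$ is regular on $\Re(s)>0$ and $R_\alpha(s,0)=1$.
\end{lemma}
\begin{proof}
Let $c(w):=2\sum_{n\ge1}\cos(2\pi n\alpha)n^{-w}$, and let $\zeta(w,s)$ be the Hurwitz zeta function. The logarithm of the product equals
\[
-\frac1{2\pi i}\int_{\Re(w)=2}\Gamma(w)\zeta(w,s)c(w+1)l^{-w}dw.
\]
Since $|\arg s|<\pi/2$, the integrand decays exponentially in vertical strips. Move the contour to $\Re(w)=-n-\frac12$.

The pole at $w=1$ gives $-c(2)/l=-2\pi^2B_2(\alpha)/l$. The pole at $w=0$ gives $(1-2s)\log(2\sin\pi\alpha)$ if $\alpha\ne0$, and $(1-2s)\log l+\log2\pi-2\log\Gamma(s)$ if $\alpha=0$. The pole at $w=-1$ gives $B_2(s)l/2$, because $c(0)=-1$. Since $c$ vanishes at $-2,-4,\dots$, the remaining poles give positive even powers of $l$. The $p$-th derivative in $l$ of the remaining integral is $O(l^{n+1/2-p})$, and $n$ is arbitrary.
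\end{proof}

\section{Coding the geodesics on a hyperbolic surface}
\subsection{Frames along the seams}
We identify $\partial\HH$ with the set of lines $[v]\subset\RR^2$, and we orient every $\eta_j$. Let $\tilde\eta$ be a lift of one of these curves, of length $l$, and let $\g$ be the positive generator of its stabilizer. Choose eigenvectors $E_1,E_2$ of $\tilde\g$ with eigenvalues $e^{l/2},e^{-l/2}$ and $\det(E_1,E_2)=1$. For $\nu=\pm1$ put
\[
v_\nu(x):=l^{-1/2}\big(\nu e^{lx/2}E_1+e^{-lx/2}E_2\big).
\]
The points $[v_\nu(x)]$ fill one of the two arcs bounded by $\tilde\eta$, which we call the \emph{side} $\nu$. The perpendicular to $\tilde\eta$ at arc length $lx$ ends at $[v_\pm(x)]$. With a dot denoting $d/dx$, we have $\tilde\g v_\nu(x)=v_\nu(x+1)$, $\det(v_\nu,\dot v_\nu)=-\nu$, and
\begin{align}\label{translate}
\begin{split}
v_\nu(x+t)&=\cosh\tfrac{lt}2\;v_\nu(x)+\tfrac2l\sinh\tfrac{lt}2\;\dot v_\nu(x),\\
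v_{-\nu}(x+t)&=-\tfrac2l\dot v_\nu(x+t)=-\sinh\tfrac{lt}2\;v_\nu(x)-\tfrac2l\cosh\tfrac{lt}2\;\dot v_\nu(x).
\end{split}
\end{align}
We make these choices for one lift $\tilde\eta_j$ of each $\eta_j$, continuously on Teichm\"uller space, and denote them by $\g_j$ and $v_{j,\nu}$. We transport them to the other lifts by fixed elements of $\tilde\G$.

The \emph{seams} of a pair of pants are the three simple common perpendiculars between distinct boundary components. The feet of the lifted seams on one side of $\tilde\eta_j$ are spaced by $1/2$ in $x$. The feet on the two sides are offset by $\theta_j$. If $x$ is the foot of a seam on the side $\nu$, we call $(v_\nu(x),\dot v_\nu(x))$ a \emph{seam frame}.

\begin{lemma}\label{lemFrames}
Let $\tilde P\subset\HH$ be a lifted pair of pants, with boundary lengths $l,l',l''$. In the basis given by one seam frame of $\tilde P$, every other seam frame of $\tilde P$ is a real-analytic function of $(l^2,l'^2,l''^2)\in[0,\infty)^3$, independent of the twists.
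\end{lemma}
\begin{proof}
We can pass between any two seam frames by moving along boundary lines and along seams. The first kind of move is given by \eqref{translate}.

Let $(v,\dot v)$ and $(v',\dot v')$ be the frames at the two ends of a seam of length $L$, joining the boundaries of lengths $l$ and $l'$. Both frames point to the ends of the geodesic containing the seam. Hence $\dot v'=\pm\tau v$ and $v'=\pm\tau^{-1}\dot v$ for some $\tau>0$, and the signs are constant by continuity. The two boundary lines end at $[\dot v\pm\frac l2v]$ and $[\dot v'\pm\frac{l'}2v']$, which gives $4\tau^2=ll'e^L$. The hexagon formula \cite[Theorem 2.4.1]{Buser} reads
\[
\cosh L=\frac{\cosh\frac l2\cosh\frac{l'}2+\cosh\frac{l''}2}{\sinh\frac l2\sinh\frac{l'}2}.
\]
Thus $ll'\cosh L$ is an analytic function of the three squares on $[0,\infty)^3$, everywhere larger than $ll'$. It follows that $ll'\sinh L$ and $\tau$ are positive and analytic there.
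\end{proof}
For $l=0$ these formulae describe a cusp at $[\dot v]$, with $\tilde\g v=v+\dot v$ and $\tilde\g\dot v=\dot v$.

\subsection{Spiralling triangles}
Choose \emph{signed lengths} $\lambda_j=\pm l_j$, with $\lambda_j=l_j$ for $j>\kappa$. The \emph{vertex} of a lift $\tilde\eta$ of $\eta_j$ is
\[
p(\tilde\eta):=\big[\dot v_\nu+\tfrac{\lambda_j}2v_\nu\big].
\]
This is the forward endpoint of $\tilde\eta$ if $\lambda_j>0$, and the backward endpoint if $\lambda_j<0$.

Replace each lifted seam, joining $\tilde\eta$ to $\tilde\eta'$, by the geodesic from $p(\tilde\eta)$ to $p(\tilde\eta')$. These \emph{isolated leaves} and the lifts of the $\eta_j$ form the standard spiralling lamination \cite{Thurston,Bonahon}. Its complementary regions are ideal triangles, one for each right-angled hexagon.

In the basis of Lemma \ref{lemFrames}, the vertices of a triangle in $\tilde P$ are analytic in $(\lambda,\lambda',\lambda'')\in\RR^3$. They stay distinct on all of $\RR^3$. Indeed, the determinant of the vectors defining two of them is $\pm\tau(1\pm\lambda\lambda'/4\tau^2)$, and $|\lambda\lambda'|<4\tau^2$.

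The leaves ending at $p(\tilde\eta)$ form its \emph{fan}. Place $p(\tilde\eta)$ at $\infty$ and the other end of $\tilde\eta$ at $0$. The fan then consists of the vertical lines over a closed set $\cY\subset\RR$, made of $0$ and of two orbits of $y\mapsto e^ly$ on each side of $0$. Distinct lifts have no common endpoint, so $0$ is not a vertex.

\subsection{States and paths}\label{secStates}
A \emph{state} $a$ is an isolated leaf together with a co-orientation and a choice of one endpoint $p_a$. Let $q_a$ be the other endpoint. Let $o_a^+$ and $o_a^-$ be the third vertices of the triangles ahead of and behind the leaf. Let $J_a^+$ be the open arc between $o_a^+$ and $p_a$ that avoids $q_a$, and $J_a^-$ the open arc between $o_a^-$ and $q_a$ that avoids $p_a$. The group $\G$ acts freely on states, with finitely many orbits. Through the seams, states are labelled independently of $(\lambda,\theta)$.

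We write $a\to b$ if $p_a=q_b$, the two leaves are co-oriented in the same way across the fan of this point, and the leaf of $b$ lies strictly ahead of that of $a$. In the picture above, suppose that the leaves lie over $y<y'$ and are co-oriented to the right. If $y_\pm$ denote the neighbours of $y$ in $\cY$, then
\[
J_a^-=(y_-,y),\quad J_a^+=(y_+,\infty),\quad J_b^-=(-\infty,y'_-),\quad J_b^+=(y',y'_+).
\]
This gives the Markov property:
\begin{align}\label{markov}
\begin{split}
&\text{for fixed $a$, the arcs $J_b^+$ with $a\to b$ are the components of $J_a^+\setminus\cY$;}\\
&\text{for fixed $b$, the arcs $J_a^-$ with $a\to b$ are the components of $J_b^-\setminus\cY$.}
\end{split}
\end{align}

Let $g_a$ be a matrix of determinant $\pm1$ whose columns $g_1,g_2$ satisfy $[g_1]=q_a$, $[g_2]=p_a$ and $[g_1+g_2]=o_a^+$. It is unique up to sign. We choose it analytic in the signed lengths, in the basis of Lemma \ref{lemFrames}. Write $g_a(w):=wg_1+g_2$, so that $w\in(0,1)$ parametrizes $J_a^+$. For $a\to b$, with $h=y_+-y$ and $h'=y'_+-y'$, we find
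\begin{align}\label{transition}
g_a^{-1}g_b=\pm c^{-1/2}\begin{bmatrix}0&1\\c&\beta\end{bmatrix},\qquad \beta=\frac{y'-y}h,\qquad c=\frac{h'}h.
\end{align}
The corresponding change of parameter is $\psi(w)=1/(\beta+cw)$.

Clearly $\beta\ge1$. Moreover $\beta/c\ge(y'-y'_-)/h'$, which is a cross-ratio of the vertices of two adjacent triangles. Hence $\beta/c\ge2\beta_0$ for a constant $\beta_0>0$, uniformly for bounded $\lambda$. Let $\DD$ be the disc with diameter $(-\beta_0,3)$. On $\DD$ we have $\Re(\beta+cw)>\beta/2$, so
\begin{align}\label{contraction}
\psi(\DD)\subset\{|w-1|\le1\}\subset\DD'\Subset\DD
\end{align}
for a fixed open disc $\DD'$.

\begin{lemma}\label{lemPaths}
\begin{itemize}
\item[(i)] Along an infinite forward path the arcs $J^+$ decrease to one point, which is not an endpoint of a leaf. The same holds for $J^-$ along an infinite backward path.
\item[(ii)] This gives a $\G$-equivariant bijection between bi-infinite paths up to shift and pairs $\xi^-\ne\xi^+$ of points of $\partial\HH$ that are not endpoints of leaves.
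\item[(iii)] Let $\omega$ be the germ of a one-sided punctured neighbourhood of a vertex $p$, and suppose $\omega\subset J_a^-$. Then there is exactly one path $a_0\to\dots\to a_n=a$, $n\ge0$, with $q_{a_0}=p$ and $\omega\subset J_{a_0}^-$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{contraction} the maps $\psi$ contract the Poincar\'e metric of $\DD$ uniformly, so the diameters tend to $0$. Since $\psi[0,1]\subset(0,1]$ and $\psi(0,1]\subset(0,1)$, the closure of $J^+_{a_{n+2}}$ lies in $J^+_{a_n}$. The intersection is therefore one point. A leaf ending there would cross the leaf that cuts off $J^+_{a_n}$, for large $n$. For $J^-$, reverse the co-orientations and exchange $p_a$ with $q_a$. This reverses the arrows and exchanges $J^+$ with $J^-$.

(ii) Call $a$ admissible if $\xi^\pm\in J_a^\pm$. This means that the geodesic from $\xi^-$ to $\xi^+$ crosses the leaf positively, turning around $q_a$ in the triangle behind it and around $p_a$ in the triangle ahead. We must show that the admissible states form one bi-infinite path.

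There are countably many leaves, so the geodesic crosses some triangle, through two sides with a common vertex. The first leaf that it crosses in the fan of this vertex gives an admissible state. By \eqref{markov}, every admissible state has exactly one admissible successor and one admissible predecessor. We obtain a bi-infinite path, whose leaves tend to $\xi^\pm$ by (i). Between two consecutive leaves of this path the geodesic turns around a single vertex, so there is no other admissible state.

(iii) The arcs $J^-$ increase along a path, so we must go backwards through states whose arc contains $\omega$. Suppose $\omega\subset J_b^-$. By \eqref{markov}, exactly one predecessor has this property if $q_b\ne p$, and none has it if $q_b=p$. It remains to see that the process stops. By (i), $p$ cannot stay in the interior of the arcs, so at some step $p=q_b$ or $p=o_b^-$. In the second case the chosen predecessor $b'$ has $q_{b'}=p$.
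\end{proof}

\section{Determinant formula on hyperbolic surfaces}
Let $\cH$ be the space of families $F=(F_a)$, indexed by the states, with the following properties. Each $F_a$ is a $V$-valued function on the cone $\{\rho g_a(w):\rho\in\RR\setminus\{0\},\ -\beta_0<w<3\}$. It satisfies
\[
F_a(\rho v)=\sgn(\rho)^k|\rho|^{-2s}F_a(v),\qquad F_{\g a}(\g v)=\chi(\g)F_a(v)\quad(\g\in\tilde\G).
\]
Finally, $f_a(w):=F_a(g_a(w))$ extends to a square integrable holomorphic function on $\DD$. Taking $f_a$ for one state in each orbit identifies $\cH$ with a Hilbert space independent of $(s,\lambda,\theta)$.

If $a\to b$, the cone of $b$ lies in the cone of $a$. We define
\[
(\cL F)_b:=\sum_{a\to b}F_a.
\]
\begin{theorem}\label{thmDet}
For $\Re(s)>0$ the operator $\cL$ is of trace class and holomorphic in $s$. For every choice of the signs of the $\lambda_j$,
\[
Z_\chi(s,M)=\det(1-\cL)\prod_{j=1}^NZ_{\eta_j}(s).
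\]
For $\Re(s)>1$ the spectral radius of $\cL$ is less than $1$.
\end{theorem}
\begin{proof}
By \eqref{transition}, the term $a\to b$ is
\begin{align}\label{term}
\pm c^s(\beta+cw)^{-2s}f_a(\psi(w)).
\end{align}
By \eqref{contraction} it factors through the restriction to $H^\infty(\DD')$, which is nuclear. Its trace norm is $O((c/\beta^2)^{\Re(s)})$. The quantity $c/\beta^2=hh'/(y'-y)^2$ decreases geometrically along each orbit of $y$ in the fan, both as $y\to0$ and as $y\to\infty$. This proves the first assertion.

If $\psi(\DD)\Subset\DD$ and $w_0$ is the fixed point of $\psi$, the operator $f\mapsto u\cdot(f\circ\psi)$ has trace $u(w_0)/(1-\psi'(w_0))$ \cite{Ruelle}. Now $\tr\cL^n$ is a sum over the paths $a_0\to\dots\to a_n=\g a_0$, modulo $\G$. The product of the non-negative matrices in \eqref{transition} along such a path is conjugate by $g_{a_0}$ to a lift of $\g$. This must be the lift of positive trace. Hence the path contributes
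\[
\tr\big(\chi(\g)^{-1}\big)\frac{e^{-sl(\g)}}{1-e^{-l(\g)}}.
\]

An axis of $\G$ that shares an endpoint with a leaf is a lift of some $\eta_j$. By Lemma \ref{lemPaths}(ii), primitive periodic paths modulo $\G$ and shifts therefore correspond bijectively to the primitive classes $[\mu]\ne[\eta_j^{\pm1}]$. Let $n_\mu$ be the period of the path. This set of classes is closed under inversion, and for small $z$ we get
\[
\det(1-z\cL)=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\tr\cL^n\Big)=\prod_{[\mu]}\prod_{m\ge0}\det\big(1-z^{n_\mu}\chi(\mu)^{-1}e^{-(s+m)l(\mu)}\big).
\]
For $\Re(s)>1$ the product converges absolutely on $|z|\le1$ and has no zeros there. This gives the bound on the spectral radius and, at $z=1$, the formula. The formula extends to $\Re(s)>0$ by analytic continuation.
\end{proof}

\begin{remark}\label{remCusps}
Section \ref{secStates} and the proof above apply to each component of $M_0$. The only change is that the fan of a cusp is a discrete set $\cY$ invariant under a translation, so the series defining the operator converges for $\Re(s)>1/2$. Calling this operator $\cL_{M_0}$, we have for $\Re(s)>1$
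\[
Z_\chi(s,M_0)=\det(1-\cL_{M_0})\prod_{j>\kappa}Z_{\eta_j}(s),
\]
and its spectral radius is less than $1$.
\end{remark}

\section{The transfer operator near the non-compact limit}
In this section $\Re(s)>0$. We say that a function is \emph{smooth} if it extends as a $C^\infty$ function of the signed lengths across $\lambda_j=0$, is holomorphic in $s$, and has derivatives bounded uniformly in $\theta$ and locally uniformly in $s$. We do not yet ask for evenness.

\subsection{Two summation lemmas}
Let $\Psi$ be bounded and holomorphic on $|z|<r$, and let $l=|\lambda|\le l_0$. Define
\begin{align*}
H_1(t)&:=\big(\tfrac2l\sinh\tfrac{lt}2\big)^{-2s}\,\Psi\big(\tfrac l2\coth\tfrac{lt}2\big),\qquad
H_2(t):=\big(\tfrac2l\cosh\tfrac{lt}2\big)^{-2s}\,\Psi\big(\tfrac l2\tanh\tfrac{lt}2\big),\\
\mm(\Psi)&:=\int_{-1/2}^{1/2}\big(\tfrac14-z^2\big)^{s-1}\Psi(\lambda z)\,dz.
\end{align*}
The functional $\mm$ is smooth and even in $\lambda$. The substitution $z=\frac12\tanh\frac{lt}2$ gives
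\begin{align}\label{intH}
\int_\RR H_2(t)\,dt=l^{2s-1}\mm(\Psi).
\end{align}
Below, $\zeta=e^{2\pi i\alpha}$ and $|\Im t|\le C_0$, and $l_0$ is small in terms of $r$ and $C_0$. The variable $s$ stays in a compact set. All bounds are proportional to $\sup|\Psi|$, so smoothness holds in the norm of functionals of $\Psi$.

\begin{lemma}\label{lemSum1}
Let $t$ stay in a bounded set, with $\Re(t)$ large enough. If $\zeta\ne1$, the sum $\sum_{n\ge0}\zeta^nH_1(t+n)$ is smooth. If $\zeta=1$ and $s\notin\frac12+\ZZ$, it is the sum of a smooth function and
\[
\frac{l^{2s-1}\mm(\Psi)}{2\cos\pi s}.
\]
\end{lemma}
\begin{proof}
With $u=\lambda t/2$ we have $H_1=t^{-2s}(\sinh u/u)^{-2s}\Psi(t^{-1}u\coth u)$. For real $|\lambda_1|\le l_0$ and large real $t_1$, consider the complex polydisc
\[
|t-t_1|\le\epsilon t_1,\qquad|\lambda-\lambda_1|\le\epsilon/t_1.
\]
There $u$ is within $\epsilon(1+|u_1|)$ of the real number $u_1=\lambda_1t_1/2$. If $\epsilon$ is small in terms of $s$, the function $(\sinh u/u)^{-2s}$ is holomorphic and bounded there, because $\Re(s)>0$. The argument of $\Psi$ is $O(l_0+1/t_1)$ with an absolute constant, hence smaller than $r$. Cauchy's estimates give
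\begin{align}\label{symbol}
|\partial_\lambda^p\partial_t^qH_1|\le C_{p,q}|t|^{p-q-2\Re(s)}.
\end{align}

Let $\zeta\ne1$. Apply $q$ times the identity
\[
(1-\zeta)\sum_{n\ge0}\zeta^nf(n)=f(0)+\zeta\sum_{n\ge0}\zeta^n\big(f(n+1)-f(n)\big).
\]
We obtain finitely many smooth terms and a series of $q$-th differences. By \eqref{symbol} this series is of class $C^{q-2}$ in $\lambda$, and $q$ is arbitrary.

Let $\zeta=1$. The Euler--Maclaurin formula and \eqref{symbol} show in the same way that the sum differs by a smooth function from
\[
I:=\int_{t_1}^\infty H_1(t)\,dt=\int_{l/2}^{z_1}\big(z^2-\tfrac{l^2}4\big)^{s-1}\Psi(z)\,dz,\qquad z_1:=\tfrac\lambda2\coth\tfrac{\lambda t_1}2,
\]
where $t_1$ is fixed, real and large. Here $z_1$ is analytic in $\lambda$ and $l/2<z_1<r$. The integral $I'$ of $z^{2s-2}(1-\lambda^2/4z^2)^{s-1}\Psi(z)$ along the upper half-circle from $-z_1$ to $z_1$ is therefore smooth.

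By linearity we may assume $\Psi(-z)=\pm\Psi(z)$. Pushing the half-circle down to the real axis gives
\[
I'=(1\pm e^{2\pi is})I-e^{\pi is}l^{2s-1}\mm(\Psi).
\]
For even $\Psi$ this is the claim. For odd $\Psi$ we have $\mm(\Psi)=0$. Then $I'$ vanishes at the positive integers $s$, so $I=I'/(1-e^{2\pi is})$ is smooth.
\end{proof}

\begin{lemma}\label{lemSum2}
Let $\alpha^*$ be the smallest non-zero value of $|\alpha+n|$, $n\in\ZZ$. Then $\sum_{n\in\ZZ}\zeta^nH_2(t+n)$ equals $l^{2s-1}\mm(\Psi)$ if $\zeta=1$, and $0$ otherwise, up to an error $O(l^{-C}e^{-2\pi^2\alpha^*/l})$. Each derivative of the error obeys a bound of the same form, uniformly in $\Re(t)$.
\end{lemma}
\begin{proof}
By Poisson summation the sum equals
\[
l^{2s-1}\sum_{\xi\in2\pi(\ZZ-\alpha)}e^{i\xi t}\int_\RR\big(2\cosh\tfrac u2\big)^{-2s}\Psi\big(\tfrac l2\tanh\tfrac u2\big)e^{-i\xi u/l}du.
\]
The term $\xi=0$, if present, is \eqref{intH}. In the strip $|\Im u|\le\pi-2l/r$ the argument of $\Psi$ has modulus at most $r/2$. For $\xi\ne0$, move the contour to the edge of this strip on which $e^{-i\xi u/l}$ is small. The term is then
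\[
O\big(l^{-C}e^{-|\xi|(\pi/l-2/r-C_0)}\big).
\]
Differentiating under the integral before moving the contour only costs powers of $|\xi|$ and $1/l$. Now sum over $|\xi|\ge2\pi\alpha^*$.
\end{proof}

\subsection{The singular part of the operator}
Fix $j\le\kappa$, and drop the index $j$ from $l_j$ and $v_{j,\nu}$. A state $a$ with $p_a=p(\tilde\eta_j)$ is an \emph{entrance} to the fan of $\tilde\eta_j$. A state $b$ with $q_b=p(\tilde\eta_j)$ is an \emph{exit}. Such a state has \emph{type} $(\nu,\delta)$ if its leaf lies on the side $\nu$ and is co-oriented towards increasing $\delta x$, where $\delta=\pm1$. Let $x_a$ be the foot of its seam. There are two $\g_j$-orbits of entrances of each type.

The co-orientation points away from $\tilde\eta_j$ exactly when $\delta\lambda_j>0$. So the predecessors of an exit $b$ of type $(\nu,\delta)$ are:
\begin{itemize}
\item the entrances $a$ of type $(\nu,\delta)$ with $\delta(x_b-x_a)>0$;
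\item if $\delta\lambda_j>0$, all the entrances of type $(-\nu,-\delta)$.
\end{itemize}

For an entrance $a$ of type $(\nu,\delta)$ put
\[
\Psi_a(z):=F_a\big(\dot v_\nu(x_a)+zv_\nu(x_a)\big).
\]
The value $z=\lambda_j/2$ corresponds to $w=0\in\DD'$. So we can fix $r>0$ such that, for small $l_0$, the map $f_a\mapsto\Psi_a$ is a smooth family of bounded operators from $H^\infty(\DD')$ to $H^\infty(|z|<r)$. By \eqref{translate},
\begin{align}\label{FH}
\begin{split}
F_a\big(v_\nu(x_a+\delta t)\big)&=\delta^kH_1(t)\qquad\text{with }\Psi(z)=\Psi_a(\delta z),\ t\text{ large},\\
F_a\big(v_{-\nu}(x_a+t)\big)&=(-1)^kH_2(t)\qquad\text{with }\Psi=\Psi_a,\ t\in\RR.
\end{split}
\end{align}

For an exit $b$ on the side $\nu$, write $g_b(w)=u_1(w)v_\nu(x_b)+u_2(w)\dot v_\nu(x_b)$. At $\lambda_j=0$ the function $u_1$ is a non-zero constant. For small $l_0$ we therefore have
\begin{align}\label{exit}
g_b(w)=\rho(w)\,v_\nu\big(x_b+t(w)\big),
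\end{align}
where $t=\frac2{\lambda_j}\operatorname{artanh}\frac{\lambda_ju_2}{2u_1}$ and $\rho=u_1\big(1-\lambda_j^2u_2^2/4u_1^2\big)^{1/2}$. These functions are holomorphic near $\overline\DD$, smooth in the parameters, and independent of the twists.

Let $\Pi_j$ be the orthogonal projection on $V_j:=\ker(\chi(\g_j)-1)$. Let $U:=\bigoplus_{j\le\kappa}(V_j\oplus V_j)$, with summands indexed by $(j,\nu)$. For $\delta=\pm1$ we define $\cC_\delta:\cH\to U$ and $\cB_\delta:U\to\cH$ as follows. First,
\begin{align}\label{defC}
(\cC_\delta F)_{j,\nu}:=\Pi_j\sum_a\mm(\Psi_a)=(-1)^kl_j^{1-2s}\,\Pi_j\sum_a\int_\RR F_a\big(v_{j,-\nu}(x)\big)dx,
\end{align}
where $a$ runs over the entrances of type $(\nu,\delta)$ modulo $\g_j$. Second, for every exit $b$ of type $(\nu,\delta)$ from the fan of $\tilde\eta_j$, let $(\cB_\delta u)_b$ be the restriction of the function
\begin{align}\label{defE}
\mathcal E_{j,\nu}\big(\rho\,v_{j,\nu}(x)\big):=\sgn(\rho)^k|\rho|^{-2s}u_{j,\nu}.
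\end{align}
We extend $\cB_\delta u$ by equivariance, and by $0$ to all other states. This is consistent because $u_{j,\nu}\in V_j$. Both operators are smooth on $\Re(s)>0$ and independent of the twists.

Let $S$ be the involution of $U$ that exchanges $(j,+)$ with $(j,-)$. Let $X$ act on the $j$-th block by $X_j:=l_j^{2s-1}$. Put
\[
W:=\begin{cases}\sec\pi s+S,&k=0,\\-S,&k=1,\end{cases}\qquad\qquad\alpha_j^*:=\min_{\alpha\in\mathcal A_j}\alpha^*.
\]
\begin{proposition}\label{propSplit}
For $s\notin\frac12+\ZZ$ there are endomorphisms $Y_{\delta'\delta}$ of $U$ such that
\[
\cL=\cL^0+\sum_{\delta,\delta'}\cB_{\delta'}Y_{\delta'\delta}\cC_\delta,\qquad\sum_{\delta,\delta'}Y_{\delta'\delta}=XW,
\]
and $\cL^0$ is smooth in trace norm. For $j\le\kappa$ we have $\partial_{\theta_j}\cL^0=O(l_j^{-C}e^{-2\pi^2\alpha_j^*/l_j})$ in trace norm.
\end{proposition}
\begin{proof}
It suffices to work in the norm of operators from $H^\infty(\DD')$ to $H^\infty(\DD)$. We treat the fans one at a time. By Lemma \ref{lemFrames}, the twist $\theta_j$ enters only the terms that cross $\tilde\eta_j$.

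For $j>\kappa$, the length $l_j$ stays away from $0$. The terms \eqref{term} are smooth and decrease geometrically along each orbit $y=e^{nl_j}y_0$. A derivative in the parameters costs a factor $O(1+|n|)$. Changing $\theta_j$ by an integer multiplies the crossing sums by a unitary matrix. So these fans contribute smooth terms.

Now let $j\le\kappa$. We have $F_{\g_j^{-n}a}(v_\nu(x))=\chi(\g_j)^{-n}F_a(v_\nu(x+n))$. Decompose $V$ into eigenspaces of $\chi(\g_j)$ and use \eqref{FH} and \eqref{exit}.

Apart from finitely many smooth terms \eqref{term}, the predecessors on the same side give sums as in Lemma \ref{lemSum1}. Their singular parts add up to $\sum_\delta\cB_\delta Y_{\delta\delta}\cC_\delta$, with
\[
Y_{\delta\delta}=\frac{\delta^kX}{2\cos\pi s}.
\]

The predecessors on the opposite side give sums as in Lemma \ref{lemSum2}, with $t=x_b-x_a+t(w)$. Their main terms add up to $\sum_\delta\cB_\delta Y_{\delta,-\delta}\cC_{-\delta}$. Here $Y_{\delta,-\delta}$ equals $(-1)^kXS$ on the blocks with $\delta\lambda_j>0$, and $0$ on the others. The errors vanish to infinite order at $\lambda_j=0$. So they are smooth, although each is present for only one sign of $\lambda_j$. They carry all the dependence on $\theta_j$, which gives the last estimate.

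Finally, the four matrices add up to $\frac{1+(-1)^k}{2\cos\pi s}X+(-1)^kXS=XW$.
\end{proof}

\subsection{A Poincar\'e series}
The next lemma implies that the determinant depends on the $Y_{\delta'\delta}$ only through their sum. For $k=1$, this is what makes the poles of $1/\cos\pi s$, and hence the logarithms, disappear.
\begin{lemma}\label{lemG}
For $\Re(s)>1$ the endomorphism $G:=\cC_\delta(1-\cL)^{-1}\cB_{\delta'}$ of $U$ does not depend on $\delta$ or $\delta'$.
\end{lemma}
\begin{proof}
Take $u$ in the summand $(j,\nu')$, and consider the $(i,\nu)$-component of $Gu$. For a lift $\tilde\eta'=\g\tilde\eta_j$ put $\mathcal E_{\tilde\eta'}(v):=\chi(\tilde\g)\mathcal E_{j,\nu'}(\tilde\g^{-1}v)$. This depends only on $\tilde\eta'$.

By Theorem \ref{thmDet} we may expand $(1-\cL)^{-1}=\sum_n\cL^n$. The component at $a$ of $(1-\cL)^{-1}\cB_{\delta'}u$ is then the sum of $\mathcal E_{\tilde\eta'}$ over all paths $a_0\to\dots\to a$ such that $a_0$ is an exit of type $(\nu',\delta')$ from the fan of some $\tilde\eta'$. After applying $\cC_\delta$, this sum converges absolutely. Indeed, it is dominated by the same sum for the trivial character and the exponent $\Re(s)$, whose terms are positive.

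Fix $\tilde\eta'$. The arcs $J^-$ of all its exits of type $(\nu',\delta')$ contain the same one-sided germ $\omega$ at $p(\tilde\eta')$. Those of type $(\nu',-\delta')$ contain the opposite germ instead. Let $a$ be an entrance to the fan of $\tilde\eta_i$. A path as above can exist only if $\omega\subset J_a^-$, and in that case Lemma \ref{lemPaths}(iii) provides exactly one candidate. Its first state $a_0$ has the required type precisely when it lies on the side $\nu'$ of $\tilde\eta'$. Since $p(\tilde\eta_i)=p_a\in\overline{J^+_{a_0}}$, this happens precisely when $\tilde\eta_i$ lies on the side $\nu'$ of $\tilde\eta'$.

For either value of $\delta$, the arcs $J_a^-$ of the entrances of type $(\nu,\delta)$ are the components of $\RR\setminus\cY$ on the side $\nu$ of $\tilde\eta_i$. So $\omega$ lies in exactly one of them if $\tilde\eta'$ is on that side, and in none otherwise. By \eqref{defC},
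\[
(Gu)_{i,\nu}=(-1)^kl_i^{1-2s}\sum_{\tilde\eta'}\Pi_i\int_\RR\mathcal E_{\tilde\eta'}\big(v_{i,-\nu}(x)\big)dx.
\]
The sum is over the lifts $\tilde\eta'\ne\tilde\eta_i$ of $\eta_j$, modulo $\g_i$, that lie on the side $\nu$ of $\tilde\eta_i$ and have $\tilde\eta_i$ on their side $\nu'$. Neither $\delta$ nor $\delta'$ appears.
\end{proof}

The same count of paths applies to $M_0$. At $\lambda=0$ we have $\mm(\Psi)=\Psi(0)\Gamma(s)^2/\Gamma(2s)$, and the factor $\rho$ in \eqref{defE} is $\nu\det(\dot v_{j,\nu},\cdot)$. Hence $G_0:=\cC_\delta(1-\cL_{M_0})^{-1}\cB_{\delta'}$ has blocks
\begin{align}\label{G0}
(G_0)_{(i,\nu),(j,\nu')}=\frac{\Gamma(s)^2}{\Gamma(2s)}\sum_\g\frac{\sgn(c_\g)^k}{|c_\g|^{2s}}\,\Pi_i\chi(\tilde\g)\Pi_j,
\end{align}
where $c_\g$ is the boundary value of $\nu'\det(\tilde\g\dot v_{j,\nu'},\dot v_{i,\nu})$. The sum runs over those $\g\in\langle\g_i\rangle\backslash\G/\langle\g_j\rangle$ for which the side $\nu'$ of $\g\tilde\eta_j$ and the side $\nu$ of $\tilde\eta_i$ become distinct cusps of one lifted component of $M_0$.

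\subsection{The structure of the determinant}
We let $z=(z_1,\dots,z_\kappa)\in\CC^\kappa$ act on $U$ by $z_j$ on the $j$-th block.
\begin{theorem}\label{thmPoly}
There is a polynomial $Q(z)$, of degree at most $2d_j$ in $z_j$, such that for $\Re(s)>0$
\[
Z_\chi(s,M)=Q\big(l_1^{2s-1},\dots,l_\kappa^{2s-1}\big)\prod_{j=1}^\kappa Z_{\eta_j}(s),
\]
and:
\begin{itemize}
\item[(i)] the coefficients of $(\cos\pi s)^{2d(1-k)}Q$ are regular on $\Re(s)>0$;
\item[(ii)] for $j\le\kappa$ their $\theta_j$-derivatives are $O(l_j^{-C}e^{-2\pi^2\alpha_j^*/l_j})$, locally uniformly in $s$;
\item[(iii)] at the boundary, $Q(z)=Z_\chi(s,M_0)\det(1-zWG_0)$ for $\Re(s)>1$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\Re(s)>1$ and let all $\lambda_j$ be non-zero. For any endomorphisms $Y'_{\delta'\delta}$ of $U$, Lemma \ref{lemG} and the identity $\det(1-AB)=\det(1-BA)$ give
\begin{align}\label{reduce}
\det\Big(1-\cL-\sum\cB_{\delta'}Y'_{\delta'\delta}\cC_\delta\Big)=\det(1-\cL)\det\Big(1-\sum Y'_{\delta'\delta}\,G\Big).
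\end{align}
Define
\[
P(z):=\det\big(1-\cL^0-\cB_+zW\cC_+\big).
\]
The variable $z_j$ multiplies an operator of rank at most $2d_j$, so $P$ is a polynomial with the stated degrees. By Proposition \ref{propSplit}, its coefficients are smooth for $s\notin\frac12+\ZZ$ and satisfy the estimate in (ii) there.

The operator $\cL^0+\cB_+zW\cC_+$ differs from $\cL$ by a sum $\sum\cB_{\delta'}Y'_{\delta'\delta}\cC_\delta$ with $\sum Y'_{\delta'\delta}=(z-X)W$. By \eqref{reduce},
\begin{align}\label{Pz}
P(z)=\det\big(1-\cL-\cB_+(z-X)W\cC_+\big).
\end{align}
This extends to $\Re(s)>0$ by analytic continuation. In particular $P(X)=\det(1-\cL)$.

On the right-hand side of \eqref{Pz}, only $W$ can have poles. It has none if $k=1$. If $k=0$, its poles are those of $\sec\pi s$, and it acts on a space of dimension $2d$. So $(\cos\pi s)^{2d(1-k)}P$ is holomorphic on $\Re(s)>0$ whenever all $\lambda_j\ne0$. Cauchy's formula on small circles around the half-integers shows that it is smooth, with the estimate in (ii), at these points too.

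Let $Q$ be the average of $P\prod_{j>\kappa}Z_{\eta_j}$ over the $2^\kappa$ sign changes of $\lambda_1,\dots,\lambda_\kappa$. Its coefficients are even, so (i) and (ii) hold. Theorem \ref{thmDet} holds for each choice of signs, so $Q(X)$ has the required value.

Finally, let $\Re(s)>1$. As we approach the boundary, the singular part of $\cL$ tends to $0$, and so do the terms that cross the pinched geodesics. The remaining sums converge to those defining $\cL_{M_0}$, by \eqref{symbol} and dominated convergence. Hence $\cL^0=\cL_{M_0}$ at the boundary, and there $P(z)=\det(1-\cL_{M_0})\det(1-zWG_0)$. Remark \ref{remCusps} gives (iii).
\end{proof}

\section{Applications}
Since $B_2(s)=B_2(1-s)$, the function \eqref{Zhat} inherits the functional equation:
\begin{align}\label{FEhat}
\hat Z(s)=\varphi(s)\hat Z(1-s).
\end{align}

\subsection{Smoothness for non-trivial spin structures}
\begin{proof}[Proof of Theorem \ref{thmNS}]
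Here $\mathcal A_j=\{1/2\}$, so $d=0$, $\alpha_j^*=1/2$ and $2\pi^2B_2(1/2)=-\pi^2/6$. Thus $A=\hat Z$, and $Q$ does not depend on $z$. By Theorem \ref{thmPoly} and Lemma \ref{lemFactor},
\[
A=2^{\kappa(1-2s)}\,Q\prod_{j=1}^\kappa R_{1/2}(s,l_j).
\]
This is regular on $\Re(s)>0$ and satisfies the twist estimate there. By \eqref{FEhat} the same holds on $\Re(s)<1$. The boundary value is given by Theorem \ref{thmPoly}(iii) for $\Re(s)>1$, and elsewhere by analytic continuation.
\end{proof}

\subsection{The scalar zeta function on the critical line}
\begin{proof}[Proof of Theorem \ref{thmScalar}]
For the trivial character, the $|c_\g|$ in \eqref{G0} are the absolute values of the lower left entries of the double cosets joining two cusps, each normalized to width $1$. The corresponding entry of the scattering matrix is
\[
\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\sum_\g|c_\g|^{-2s}
\]
\cite[Theorem 3.4]{Iwaniec}. The duplication formula now gives $XWG_0=T(s,l)\Phi(s)$.

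By Theorem \ref{thmPoly}(iii) and analytic continuation, the main term in the statement is obtained from $Q(X)$ by replacing each coefficient by its boundary value. In particular its singularities on the given set are removable. By Theorem \ref{thmPoly}(i), each replacement costs $O(\sum_{j\le\kappa} l_j^2)$, and $|X_j|\le1$ for $\Re(s)\ge1/2$.
\end{proof}

\subsection{The expansion on the whole complex plane}
Theorem \ref{thmPoly} and \eqref{FEhat} give expansions on two overlapping half-planes. Their coefficients need not agree, because a function that is \emph{flat} in $l_j$ (vanishes to infinite order at $l_j=0$) can be moved between powers of $X_j$. We show that this is the only ambiguity.

Write $X^\sigma=\prod_jX_j^{\sigma_j}$, with $|\sigma_j|\le d_j$. A \emph{relation} is a family $(D_\sigma)$ of functions, regular on the strip $0<\Re(s)<1$, with $\sum_\sigma X^\sigma D_\sigma=0$. It is \emph{elementary} if its only non-zero entries are $D_\sigma=X_jf$ and $D_{\sigma+e_j}=-f$, where $f$ is regular and flat in $l_j$, and $e_j$ is the $j$-th unit vector.

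\begin{lemma}\label{lemRel}
Every relation is a finite sum of elementary relations.
\end{lemma}
\begin{proof}
We prove this for functions of $(s,l_1,\dots,l_\kappa)$ with values in an arbitrary Fr\'echet space, which absorbs the other variables. We use induction on $\kappa$, the case $\kappa=0$ being trivial.

For non-real $s$ the exponents $\sigma_1(2s-1)+2n$ are distinct for distinct pairs $(\sigma_1,n)$. Expand the relation as $l_1\to0$. We find that, for each $\sigma_1$ and $n$, the Taylor coefficients of order $2n$ in $l_1$ of the $D_{(\sigma_1,\sigma')}$ form a relation in $l_2,\dots,l_\kappa$. By induction it is a sum of elementary relations, given by functions $f_{n,\sigma,j}$ that are flat in $l_j$, for $j\ge2$.

Borel's lemma holds with values in a Fr\'echet space. It provides regular functions $f_{\sigma,j}$, flat in $l_j$, whose Taylor coefficients in $l_1$ are the $f_{n,\sigma,j}$. After subtracting the corresponding elementary relations, all the $D_\sigma$ are flat in $l_1$. Elementary relations with $j=1$ now remove all the entries with $\sigma_1\ne0$. What is left is a relation in $l_2,\dots,l_\kappa$, with $l_1$ as a parameter, and the induction hypothesis applies again.
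\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
If $k=0$, multiply everything by $(\cos\pi s)^{2d}$, which is invariant under $s\mapsto1-s$. We suppress this factor from the notation.

By Theorem \ref{thmPoly} and Lemma \ref{lemFactor}, we have $\hat Z=\sum_\sigma X^\sigma A_\sigma^+$, with $|\sigma_j|\le d_j$ and $A_\sigma^+$ regular on $\Re(s)>0$. The coefficient with $\sigma=(-d_1,\dots,-d_\kappa)$ comes from $Q(0)$, so it has the stated boundary value. By \eqref{FEhat} we also have $\hat Z=\sum_\sigma X^\sigma A_\sigma^-$, where
\[
A_\sigma^-(s):=\varphi(s)A^+_{-\sigma}(1-s)
\]
is regular on $\Re(s)<1$.

The difference $A^+-A^-$ is a relation. By Lemma \ref{lemRel} it is a finite sum of elementary relations $E_n(f_n)$. Each $f_n$ is a holomorphic function on the strip, with values in a Fr\'echet space of functions flat in some $l_j$.

Every scalar holomorphic function on the strip is the difference of a holomorphic function on $\Re(s)>0$ and one on $\Re(s)<1$. The same holds with values in a Fr\'echet space, because completed projective tensor products preserve surjections of Fr\'echet spaces \cite[Proposition 43.9]{Treves}. Write accordingly $f_n=f_n^+-f_n^-$. The two families
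\[
A^+-\sum_nE_n(f_n^+)\qquad\text{and}\qquad A^--\sum_nE_n(f_n^-)
\]
agree on the strip. They define a family $(A_\sigma)$, regular on $\CC$, with $\sum_\sigma X^\sigma A_\sigma=\hat Z$. The corrections vanish at the boundary, so there $A_\sigma$ coincides with both $A_\sigma^+$ and $A_\sigma^-$. This gives the last two assertions of the theorem.
\end{proof}

\end{document}
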